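\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pl}{\preccurlyeq}

\begin{document}

\begin{center}
{\large\bf Nonassociative monopole dynamics as the continuum limit\\ of Dirac's theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A smooth density of magnetic charge destroys the Jacobi identity, and a charged particle moving through it is usually quantized by a nonassociative star product. We derive the dynamics of this system from ordinary quantum mechanics. The density is replaced by a Poisson gas of Dirac monopoles of minimal charge, so that the continuum limit coincides with the limit $\hbar\to0$. We prove that wave packets follow the non-Hamiltonian Lorentz flow of the smooth field on every finite time interval. For orbits without self-intersections, we approximate the wave function in norm and compute the mean of the magnetic Weyl operators on the scale $\sqrt\hbar$, with an error $O(\hbar^c)$. The result is the prediction of the nonassociative theory multiplied by an explicit damping factor. Jackiw's three-cocycle appears as the mean phase of the vortices that the monopoles leave in the wave function. The damping spreads the packet to the width $\sqrt{\hbar\log(1/\hbar)}$, and without it the evolution would violate Heisenberg's inequality.
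\end{abstract}

\noindent PACS numbers: 14.80.Hv, 03.65.Sq, 03.65.Vf, 03.65.Yz

\section{\large Introduction}

This paper asks what becomes of the quantum mechanics of a charged particle when Dirac monopoles are so numerous that they form a continuous distribution of magnetic charge. For isolated monopoles, the wave function is a section of a line bundle~\cite{D,WY}, and the charge quantization condition makes the magnetic translations associative~\cite{J}. Soloviev~\cite{Sol} used parallel transport in this bundle to construct a Weyl correspondence and showed that its star product agrees with Kontsevich's formula~\cite{K} through the third order. For a smooth density, the magnetic brackets violate the Jacobi identity and the translations acquire a three-cocycle~\cite{J,GZ}, so the usual methods of quantization fail~\cite{HM}. The substitutes that have been proposed include nonassociative star products~\cite{MSS}, states on nonassociative algebras~\cite{BBBS}, a doubled phase space~\cite{KS}, and gerbes~\cite{BMS}.

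Szabo~\cite{Sz} motivates these theories by viewing a smooth density as a long-wavelength description of many Dirac monopoles, and asks what a sensible framework for the resulting quantum mechanics is. To our knowledge, this passage to the limit has not been carried out. Its outcome is not evident, because every approximating system is associative and the expected limit is not even Hamiltonian. The magnetic Weyl calculus~\cite{MP} and the semiclassical limits based on it (see~\cite{CY} for a recent one) require a regular divergence-free field. Here the field has about $1/\hbar$ singularities, and the bundle itself changes with $\hbar$.

We solve this problem for static monopoles with Poisson statistics. We show that the classical limit is the Lorentz flow of the smooth field, and we determine the quantum fluctuations around it. They consist of a reversible part, which is the one described by the nonassociative star product, and a damping which that product omits. The damping is not a small correction: it exceeds the usual spreading of a wave packet by a logarithmic factor.

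Several ingredients have precedents. The expansion around a classical orbit follows Hepp~\cite{H}. An electron passing a monopole acquires a vortex, as is known from the eikonal approximation~\cite{Mil} and has been observed with a magnetic needle~\cite{Be}. Averaging a Wilson loop over a monopole gas by means of solid angles goes back to Polyakov~\cite{Pol}. Our damping exponent has the form familiar from Moli\`ere's theory of multiple Coulomb scattering~\cite{Mo}, and a logarithmically enhanced Landau diffusion was proved for a classical Lorentz gas in~\cite{BNP}.

Sections 2 and 3 define the gas and the gauges attached to a classical orbit. Section 4 introduces an evolution in which the nearby monopoles act by creating vortices, and Sec.~5 proves that it approximates the Schr\"odinger evolution. The main results are Theorem~6 in Sec.~6, on the classical limit, and Theorem~7 in Sec.~7, on the fluctuations. Section~8 compares them with the nonassociative star product, and Sec.~9 concludes. Estimates of Biot--Savart integrals are given in the Appendix.

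\section{\large A gas of Dirac monopoles}

The particle has unit mass and charge. Let $B$ be a smooth vector field on $\R^3$, bounded with all its derivatives, such that $\dv B=2\pi\mu$ has compact support. The brackets
\[
\{x^i,x^j\}=0,\qquad\{x^i,p_j\}=\delta^i_j,\qquad\{p_i,p_j\}=\epsilon_{ijk}B^k
\]
violate the Jacobi identity wherever $\mu\ne0$. With the Hamiltonian $p^2/2$ they give the Lorentz equations
\begin{equation}
\dot X=v,\qquad\dot v=v\times B(X).\label{lor}
\end{equation}
A Dirac monopole of minimal charge has the field $\pm\hbar K$, where $K(x)=x/(2|x|^3)$, so that $\dv K=2\pi\delta_0$ and $\operatorname{curl}K=0$. Write $\mu=\mu_+-\mu_-$ with nonnegative, compactly supported Lipschitz functions $\mu_\pm$, and put $\nu=\mu_++\mu_-$. Let $Y_\pm$ be independent Poisson processes of intensities $\mu_\pm/\hbar$. Put $Y=Y_+\cup Y_-$ and $q_y=\pm1$ for $y\in Y_\pm$. The compensated charge and the microscopic field are
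\begin{equation}
N=\sum_{y\in Y}q_y\delta_y-\hbar^{-1}\mu\,dy,\qquad B_\hbar(x)=B(x)+\hbar\int K(x-y)\,dN(y).
\end{equation}
Thus $\E B_\hbar=B$ and $\dv B_\hbar=2\pi\hbar\sum q_y\delta_y$.

Dirac's condition holds, so there is a Hermitian line bundle over $\R^3\setminus Y$ with a connection $\nabla$ such that $P=-i\hbar\nabla$ satisfies $[P_i,P_j]=i\hbar\epsilon_{ijk}B_\hbar^k$. It is unique up to isomorphism. Let $Q$ be the position operator and $H$ the Friedrichs extension of $P^2/2$ from compactly supported smooth sections. The Weyl operators $e^{i(u\cdot P+w\cdot Q)}$ are defined by parallel transport along straight segments, as in~\cite{Sol}. The operator $\mathcal O(f)$ is obtained by substituting them into the Fourier expansion of $f$.

We use the standard formulas for Poisson processes~\cite{Ki}. The mean of $\prod_{y\in Y_\pm}m(y)$ is $\exp\{\hbar^{-1}\int(m-1)\mu_\pm\}$. For real $F$, with $c_j=\hbar^{-1}\int|F|^j\nu$,
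\begin{gather}
\E e^{i\int FdN}=\exp\Big\{\hbar^{-1}\sum_\pm\int(e^{\pm iF}-1\mp iF)\mu_\pm\Big\},\label{camp}\\
\E\Big|\int FdN\Big|\le2c_1,\qquad\E\Big|\int FdN\Big|^2=c_2,\qquad\E\Big|\int FdN\Big|^4=3c_2^2+c_4.\label{mom}
\end{gather}

\section{\large Parallel transport along a classical orbit}

Fix a solution of~\eqref{lor} with $|v_t|=1$. Other nonzero speeds reduce to this one by a change of the unit of time. Almost surely the orbit avoids $Y$. Put $\eps=\sqrt\hbar$, identify the fiber over $X_0$ with $\mathbb C$, and define a unitary map from sections to $L^2(\R^3)$ by
\begin{equation}
(G_t\psi)(\zeta)=\eps^{3/2}e^{-iv_t\cdot\zeta/\eps-it/2\hbar}\,\tau_{t,\zeta}\,\psi(X_t+\eps\zeta).
\end{equation}
Here $\tau_{t,\zeta}$ is the parallel transport along the segment to $X_t$ and then back along the orbit to $X_0$. It is defined for almost all $\zeta$. The wave packet with a normalized profile $\varphi$ is $\psi_0=G_0^{-1}\varphi$, and we write
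\[
\psi_t=e^{-itH/\hbar}\psi_0,\qquad U(t,s)=G_te^{-i(t-s)H/\hbar}G_s^{-1}.
\]
Let $D=-i\nabla_\zeta$. The map $G_t$ uses the radial gauge centered at $X_t$. Hence, wherever the segment avoids $Y$,
\begin{equation}
G_t(P-v_t)G_t^{-1}=\eps(D-a),\qquad a(t,\zeta)=\int_0^1\sigma B_\hbar(X_t+\sigma\eps\zeta)\times\zeta\,d\sigma.\label{rad}
\end{equation}

The strings of this gauge sweep through the packet when it passes a monopole, so we need a second gauge. Fix $t'\le t$. Define $G'_t$ like $G_t$, with two changes: the plane wave contains $v_{t'}$ in place of $v_t$, and the transport runs back along the translated orbit $X_s+\eps\zeta$ to $s=t'$ and is followed by $\tau_{t',\zeta}$.

\medskip
{\bf Lemma 1.} {\it Almost everywhere, $G_t=\exp\{-i\int_{t'}^tV\,ds\}\,G'_t$, where
\begin{equation}
V(s,\zeta)=\eps^{-1}(v_s\times\zeta)\cdot\int_0^1\big[B_\hbar(X_s+\sigma\eps\zeta)-B(X_s)\big]d\sigma.\label{V}
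\end{equation}
On the open set where the paths defining $G'_t$ avoid $Y$, the operator $i\partial_t-H/\hbar$ is transformed by $G'_t$ into $i\partial_t-\frac12(D-\alpha)^2$, where
\begin{equation}
\alpha(t,\zeta)=a(t',\zeta)-\eps^{-1}\int_{t'}^tv_s\times\big[B_\hbar(X_s+\eps\zeta)-B(X_s)\big]ds.\label{alpha}
\end{equation}

Proof.} In a local gauge, $P=-i\hbar\partial-A$, and transport from the end of a path to its beginning multiplies by $\exp\{-(i/\hbar)\int A\}$. The paths used in $G_t$ and $G'_t$ bound the ribbon $\{X_s+\sigma\eps\zeta\}$. Stokes' theorem and the identity $\dot v_s\cdot\zeta=-(v_s\times\zeta)\cdot B(X_s)$ give the first statement. In the gauge $G'_t$, the time derivative represents $\partial_t+v_t\cdot\nabla-i/2\hbar$, so $H$ is replaced by $H-v_t\cdot P+\frac12=\frac12(P-v_t)^2$. Finally,
\[
\partial_z\int_{t'}^tv_s\cdot A(X_s+z)\,ds=A(X_t+z)-A(X_{t'}+z)+\int_{t'}^tv_s\times B_\hbar(X_s+z)\,ds.
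\]
Together with~\eqref{lor} and~\eqref{rad}, this shows that $P-v_t$ becomes $\eps(D-\alpha)$. $\square$

\medskip
Let $J_t$ be the Jacobian matrix of $B$ at $X_t$. Replacing $B_\hbar$ by $B$ in $a$ and $V$ and letting $\eps\to0$, we get
\[
a_0(t,\zeta)=\tfrac12B(X_t)\times\zeta,\qquad V_0(t,\zeta)=\tfrac12(v_t\times\zeta)\cdot J_t\zeta.
\]
Put $\eta_t=D-a_0(t)$ and $h(t)=\frac12\eta_t^2+V_0(t)$. The Heisenberg equations of this quadratic Hamiltonian are $\dot\zeta=\eta$ and $\dot\eta=\eta\times B-\nabla V_0-\partial_ta_0$. By the identity $Jv\times\zeta+v\times J\zeta+J^{\mathsf T}(v\times\zeta)=(\operatorname{tr}J)\,v\times\zeta$, they read
\begin{equation}
\dot\zeta=\eta,\qquad\dot\eta=\eta\times B+v\times J\zeta-\pi\mu\,v\times\zeta.\label{heis}
\end{equation}
The linearization of~\eqref{lor} is~\eqref{heis} without the last term. This discrepancy reflects the failure of the Jacobi identity, and we shall see that the individual monopoles remove it.

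The rescaled Weyl operators and their counterparts on $L^2(\R^3)$ are
\[
\cW_t(u,w)=e^{i[u\cdot(P-v_t)+w\cdot(Q-X_t)]/\eps},\qquad W_t(u,w)=e^{i(u\cdot\eta_t+w\cdot\zeta)}.
\]

\section{\large The vortex approximation}

In Secs.~4, 5 and 7 we assume that $X$ is injective on $[0,T]$. We write $A\lesssim A'$ if $A\le CA'$ for small $\hbar$, with a nonrandom constant $C$ independent of $\hbar$. Let $d_I(y)$ be the distance from $y$ to $X(I)$ for an interval $I\subset[0,T]$, and let $d=d_{[0,T]}$. Since the arc is embedded, $|X_s-y|\gtrsim d_I(y)+|s-s_*|$ on $I$, where $X_{s_*}$ is a nearest point. Therefore
\begin{equation}
\int_I|K(X_s-y)|\,ds\lesssim\min\big(d_I^{-1},|I|d_I^{-2}\big),\qquad\int_I|\nabla K(X_s-y)|\,ds\lesssim d_I^{-2}.\label{BS}
\end{equation}
Extend the arc slightly at both ends. Every nearby point is then uniquely $y=X_s+\eps b$ with $\eps b$ small and $b\perp v_s$, and
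\begin{equation}
\hbar^{-1}\mu_\pm(y)\,dy=\big(\mu_\pm(X_s)+O(\eps|b|)\big)\,ds\,db.\label{int}
\end{equation}

We use the parameters
\begin{equation}
L=\log\frac1\eps,\quad r=\eps^\kappa,\quad R=r^{-2},\quad n=\lceil R^\gamma\rceil,\quad\delta=\frac Tn,\quad R_*=n^3,\quad\ell=\eps R_*.
\end{equation}
Here $\gamma$ is a large absolute constant, and $\kappa$ is any number in $(0,1/(100\gamma)]$. Thus $R_*\le\eps^{-1/10}$ for small $\eps$. The notation $A\pl A'$ means $A\lesssim R^jA'$ with an absolute exponent $j$, independent of $\gamma$ and $\kappa$. Only finitely many such exponents occur, and we choose $\gamma$ so large that every quantity shown below to be $\pl\delta^{1/2}$ is $\lesssim r^2$.

Let $t_k=k\delta$ and $I_k=[t_k,t_{k+1})$. The tube $\cT=\{d\le\ell\}$ contains the disjoint cells $\cC_k=\{X_s+\eps b\colon s\in I_k,\ |b|\le R_*\}$. The monopoles outside the tube give the packet the momentum kicks
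\begin{equation}
f_k=\int_{\R^3\setminus\cT}F_k\,dN,\qquad F_k(y)=\eps\int_{I_k}v_s\times K(X_s-y)\,ds.
\end{equation}
For $y=X_s+\eps b\in\cC_k$, let $\zeta_\perp$ be the component of $\zeta$ orthogonal to $v_s$, and let
\begin{equation}
\vartheta(y,\zeta)=\int_0^1\zeta\cdot\frac{v_s\times(\sigma\zeta_\perp-b)}{|\sigma\zeta_\perp-b|^2}\,d\sigma.\label{vort}
\end{equation}
This is the oriented angle from $-b$ to $\zeta_\perp-b$, so $e^{\pm i\vartheta}$ is a vortex. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and set
\[
\chi_k(\zeta)=\prod_{y\in Y\cap\cC_k}\chi\Big(\frac{|\zeta_\perp-b|}r\Big),\qquad M_k(\zeta)=\chi_k(\zeta)\prod_{y\in Y\cap\cC_k}e^{iq_y\vartheta(y,\zeta)}.
\]
Let $S_k$ be the propagator of $h(t)$ over $I_k$. The vortex approximation is
\begin{equation}
\varphi_0=\varphi,\qquad\varphi_{k+1}=e^{if_k\cdot\zeta}M_kS_k\varphi_k.\label{model}
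\end{equation}

Let $\E'$ denote the conditional expectation given the monopoles outside $\cT$. Under it, $M_k$ is independent of $\varphi_k$, and
\begin{equation}
\E'M_k(\zeta)\overline{M_k(\zeta')}=e^{g_k(\zeta,\zeta')},\qquad g_k=\hbar^{-1}\sum_\pm\int_{\cC_k}\big(m_\pm(\zeta)\overline{m_\pm(\zeta')}-1\big)\mu_\pm\,dy,\label{g}
\end{equation}
where $m_\pm=\chi(|\zeta_\perp-b|/r)e^{\pm i\vartheta}$. In particular, $\operatorname{Re}g_k\le0$.

Put $\|\varphi\|_j=\|(1+D^2+\zeta^2)^{j/2}\varphi\|$ and $m=\lceil10/\kappa\rceil$. We assume that the initial profile is nonrandom and that
\begin{equation}
\|\varphi\|=1,\qquad\|\varphi\|_j\lesssim r^{-j/20}\quad(j\le m).\label{adm}
\end{equation}
All estimates are uniform over such profiles.

\medskip
{\bf Lemma 2.} {\it There is an event $\cA$, determined by the monopoles outside $\cT$ and of probability $1-O(\eps)$, on which, for all $k\le n$,
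\[
\E'\|\varphi_k\|_1^2\lesssim r^{-1/10},\qquad\E'\|\varphi_k\|_m^2\lesssim(L^2/r)^{2m}.
\]

Proof.} The operators $S_k$ transform phase-space translations linearly. Moving all the kicks to the left, we can thus write $\varphi_k$, up to a phase, as the translate of a function $\tilde\varphi_k$ by a vector $Z_k\in\R^6$. Here $\tilde\varphi_{k+1}=M_k(\zeta+x_k)S_k\tilde\varphi_k$, and $x_k$ is the position component of $Z_{k+1}$. Each component of $Z_k$ has the form $\int_{\R^3\setminus\cT}z\,dN$ with $|z|\lesssim\eps/d$, by~\eqref{BS}. Hence $|z|\le1$ and $\hbar^{-1}\int z^2\nu\lesssim L$. The product formula gives $\E\exp(\pm\int z\,dN)\le e^{CL}$, so the event $\cA=\{\max_k|Z_k|\le L^2\}$ has the required probability.

The derivatives of $m_\pm$ of order $j$ are $\lesssim(r+|\zeta_\perp-b|)^{-j}$. So the derivatives of $g_k$ of order $j\ge2$ on the diagonal $\zeta=\zeta'$ are $\lesssim\delta Lr^{2-j}$. For $j=1$ we use~\eqref{int} and
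\begin{equation}
\int_{|b|\le R_*}\frac{x-b}{|x-b|^2}\,db=\pi x\min\big(1,R_*^2/|x|^2\big),\label{gauss}
\end{equation}
which give the bound $\delta(1+|\zeta|)$. Take either $l=1$ and $\Lambda=L^2$, or $l=m$ and $\Lambda=L^2/r$. In both cases, on $\cA$, the derivatives of $e^{g_k}$ of order $j$ with $1\le j\le2l$ at the point $(\zeta+x_k,\zeta+x_k)$ are $\lesssim\delta(\Lambda+|\zeta|)^j$. Define
\[
\mathcal N(\phi)=\sum_{|\mathbf a|+|\mathbf c|\le l}\Lambda^{2(l-|\mathbf a|-|\mathbf c|)}\|\zeta^{\mathbf c}D^{\mathbf a}\phi\|^2.
\]
Let $\phi$ be independent of $M_k$, and expand $\E'\|\zeta^{\mathbf c}D^{\mathbf a}(M_k(\cdot+x_k)\phi)\|^2$ by the Leibniz rule. The term with no derivative on $M_k$ is at most $\E'\|\zeta^{\mathbf c}D^{\mathbf a}\phi\|^2$. By the preceding bound and the Schwarz inequality, the other terms, with their weights, sum to $O(\delta)\,\E'\mathcal N(\phi)$. Also $\mathcal N(S_k\phi)\le(1+C\delta)\mathcal N(\phi)$, because conjugation by $S_k$ changes $(\zeta,D)$ by a linear map $1+O(\delta)$. Iteration gives $\E'\mathcal N(\tilde\varphi_k)\lesssim\mathcal N(\varphi)$. Translation by $Z_k$ changes $\mathcal N$ by a bounded factor, and~\eqref{adm} completes the proof. $\square$

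\medskip
Call $\phi$ {\it regular} if $\|\phi\|\le1$ and $\|\phi\|_m\le(2R^{4/5})^m$. Let $\hat\phi=(1-\chi(2|\zeta|/R))\phi$, which is supported in the ball $|\zeta|\le R$. For regular $\phi$, interpolation and the Sobolev inequality give
\begin{equation}
\|\phi-\hat\phi\|\lesssim\eps,\qquad\|\hat\phi\|_{C^4}+\|\hat\phi\|_4\pl1.\label{reg}
\end{equation}
Let $\cG_0$ be the event that no monopole lies within $3\ell$ of any point $X_{t_k}$. It fails with probability $\lesssim n\ell^3/\hbar\le\eps^{1/2}$. Let $\cG$ be the part of $\cA\cap\cG_0$ on which $\|\varphi_k\|_m\le R^{3m/4}$ for all $k$. By Lemma~2 and Markov's inequality, $\cG$ has probability $1-O(\eps^{1/2})$. On $\cG$ all $\varphi_k$ are regular.

\section{\large From the Schr\"odinger equation to the vortex approximation}

By~\eqref{V}, the random part of $-\int_{I_k}V\,ds$ is $\int\theta_k\,dN$, where
\begin{equation}
\theta_k(y,\zeta)=\int_0^1\zeta\cdot F_k(y-\sigma\eps\zeta)\,d\sigma.
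\end{equation}
Up to sign, this is half the solid angle under which the ribbon is seen from $y$. The next lemma, proved in the Appendix, compares it with the phases in~\eqref{model}.

\medskip
{\bf Lemma 3.} {\it Uniformly for $|\zeta|\le R$, we have $\E|\Delta_k(\zeta)|\pl\delta^3$, where}
\[
\Delta_k(\zeta)=\int\theta_k\,dN-f_k\cdot\zeta-\sum_{y\in Y\cap\cC_k}q_y\vartheta(y,\zeta).
\]

We also need the following bound on the radial potential:
\begin{equation}
\E\,1_{\cG_0}|a(t_k,\zeta)-a_0(t_k,\zeta)|^j\pl\delta\qquad(j=2,4,\ |\zeta|\le3R).\label{aa}
\end{equation}
Indeed, the nonrandom part of $a-a_0$ is $O(\eps R^2)$. The random part is $\int A\,dN$ with $A(y)=\eps^2\int_0^1\sigma K(X_{t_k}+\sigma\eps\zeta-y)\times\zeta\,d\sigma$. On $\cG_0$, the ball of radius $3\ell$ about $X_{t_k}$ contributes only through the compensating density, and its contribution is $O(R\ell)$. Outside this ball, $|A|\lesssim\eps^2R/|y-X_{t_k}|^2\lesssim1$ and $\hbar^{-1}\int|A|^2\lesssim\eps R^2$. So~\eqref{mom} gives~\eqref{aa}.

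\medskip
{\bf Theorem 4.} {\it If $X$ is injective on $[0,T]$ and $\varphi$ satisfies~\eqref{adm}, then
\[
\E\|U(T,0)\varphi-\varphi_n\|\lesssim r^{9/10}.
\]

Proof.} By unitarity, the norm is at most $\sum_k\|U(t_{k+1},t_k)\varphi_k-\varphi_{k+1}\|$. It is also at most $2$, so it suffices to estimate each term of the sum on $\cG$. We write $\phi\approx\phi'$ if $\E1_\cG\|\phi-\phi'\|\pl\delta^{3/2}$.

{\it Step 1: removing the vortex cores.} We have $1-\chi_k\le\sum_y1_{\{|\zeta_\perp-b|\le2r\}}$, and $\varphi_k$ is independent of the monopoles in $\cC_k$. By~\eqref{int}, the Schwarz inequality with the weight $1+|b|^2$, and Lemma~2, on $\cA$ we have
\begin{equation}
\begin{split}
\E'\|(1-\chi_k)\varphi_k\|&\lesssim\int_{I_k}ds\int_{|b|\le R_*}\E'\big\|1_{\{|\zeta_\perp-b|\le2r\}}\varphi_k\big\|\,db\\
&\lesssim\delta L^{1/2}r\,\E'\|\varphi_k\|_1\lesssim\delta r^{9/10}.
\end{split}\label{core}
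\end{equation}
In view of~\eqref{reg}, it remains to prove that $U(t_{k+1},t_k)\chi_k\hat\varphi_k\approx\varphi_{k+1}$.

{\it Step 2: the potential on the support.} Use the gauge $G'_t$ with $t'=t_k$. We claim that on $\cG_0$, for $|\zeta|\le R$ in the support of $\chi_k$,
\begin{equation}
d_{I_k}(y-\eps\zeta)\ge\eps r/2\qquad\text{for all }y\in Y.\label{gap}
\end{equation}
Otherwise $|y-\eps\zeta-X_{s'}|<\eps r/2$ for some $s'\in I_k$. Then $y=X_s+\eps b$ with $|s-s'|\lesssim\eps R$. As $y$ is farther than $3\ell$ from $X_{t_k}$ and $X_{t_{k+1}}$, it lies in $\cC_k$. Projection onto the plane orthogonal to $v_s$ gives $|b-\zeta_\perp|\le r/2+O(\eps R^2)<r$. So $\chi_k$ vanishes near $\zeta$, a contradiction. Thus Lemma~1 applies near all such $\zeta$.

Put $\beta=\alpha-a_0(t_k)$. The random parts of both terms in~\eqref{alpha} are divergence-free, because $\operatorname{curl}K=0$. Hence $|\dv\beta|\pl\delta$. The nonrandom part of the second term is $O(\delta R)$. Its random part is $-\int F\,dN$, where
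\[
F(y)=\eps\int_{t_k}^tv_s\times K(X_s+\eps\zeta-y)\,ds.
\]
The region excluded by~\eqref{gap} contributes only through the compensating density, and by~\eqref{BS} its contribution is $O(\delta r)$. Outside this region, \eqref{BS} gives $|F|\lesssim1/r$ and $\hbar^{-1}\int|F|^2\lesssim\delta L$. Using~\eqref{mom} and~\eqref{aa}, we obtain
\begin{equation}
\E\,1_{\cG_0}1_{\{\zeta\in\operatorname{supp}\chi_k\}}\big(|\beta|^2+|\beta|^4\big)\pl\delta\qquad(|\zeta|\le R).\label{beta}
\end{equation}
The number of monopoles in $\cC_k$ with $|\zeta_\perp-b|\le2r$ is a Poisson variable of mean $O(\delta r^2)$. Therefore
\begin{equation}
\E\big(|\nabla\chi_k|^2+|\nabla\chi_k|^4+|\nabla^2\chi_k|^2\big)\pl\delta.\label{dchi}
\end{equation}

{\it Step 3: an approximate solution.} Let $h_k=\frac12\eta_{t_k}^2$ and $\omega(t)=\chi_k\big(1-i(t-t_k)h_k\big)\hat\varphi_k$. By Step~2, $(G'_t)^{-1}\omega(t)$ is a smooth family of sections with compact support away from $Y$, and so it lies in the domain of $H$. Since $i\partial_t\omega=\chi_kh_k\hat\varphi_k$ and $D-\alpha=\eta_{t_k}-\beta$, the bound~\eqref{reg} gives, pointwise on $\cG$,
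\[
\big|\big(i\partial_t-\tfrac12(D-\alpha)^2\big)\omega\big|\pl\delta+|\nabla\chi_k|(1+|\beta|)+|\nabla^2\chi_k|+\chi_k(|\beta|+|\beta|^2).
\]
The left side is supported in $|\zeta|\le R$. By~\eqref{beta} and~\eqref{dchi}, the mean of its norm on $\cG$ is $\pl\delta^{1/2}$. Duhamel's formula and Lemma~1 now yield
\[
U(t_{k+1},t_k)\chi_k\hat\varphi_k\approx\exp\Big\{-i\int_{I_k}V\,ds\Big\}\chi_k(1-i\delta h_k)\hat\varphi_k.
\]

{\it Step 4: the phase.} On the ball, the nonrandom part of $V$ is $V_0(t_k)+O(\delta R^2+\eps R^3)$. Moreover, $\E|e^{i\Delta_k}-1|^2\le2\E|\Delta_k|\pl\delta^3$ by Lemma~3. Hence the last expression is
\[
\approx e^{if_k\cdot\zeta}M_k\big(1-i\delta h(t_k)\big)\hat\varphi_k\approx e^{if_k\cdot\zeta}M_kS_k\hat\varphi_k\approx\varphi_{k+1}.
\]
After summation over $k$, the errors~\eqref{core} total $O(r^{9/10})$. The other errors total $\pl\delta^{1/2}$, which is $O(r^2)$ by the choice of $\gamma$. $\square$

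\medskip
{\bf Lemma 5.} {\it For $u,w$ in a bounded set,
\[
\E\sup_{\phi\ \rm regular}\big\|\big(G_T\cW_T(u,w)G_T^{-1}-W_T(u,w)\big)\phi\big\|\lesssim r.
\]

Proof.} We may work on $\cG_0$ and replace $\phi$ by $\hat\phi$. By~\eqref{rad}, the first operator takes $\hat\phi$ to
\[
\exp\Big\{iw\cdot(\zeta+u/2)-i\int_0^1u\cdot a(T,\zeta+\sigma u)\,d\sigma\Big\}\hat\phi(\zeta+u).
\]
The second is given by the same formula with $a_0$. The difference is $\pl\|a-a_0\|_{L^2(|\zeta|\le3R)}$, and~\eqref{aa} applies. $\square$

\section{\large The classical limit}

We now drop the assumption of injectivity. An orbit may return to monopoles it has already passed, and the state is then correlated with them. We avoid this difficulty by proving a bound in operator norm. Let $\Pi(\varrho)$ be the spectral projection of $D^2+\zeta^2$ onto $[0,\varrho^2]$. Under $G_t^{-1}$, its range consists of the states concentrated within a distance $\eps\varrho$ of $(X_t,v_t)$.

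\medskip
{\bf Theorem 6.} {\it Let $(X_t,v_t)$ be any solution of~\eqref{lor} of unit speed, and let $T>0$. For every $\tau>0$ there are $\tau',c>0$ such that
\begin{equation}
\E\big\|\big(1-\Pi(\hbar^{-\tau})\big)\,U(T,0)\,\Pi(\hbar^{-\tau'})\big\|\lesssim\hbar^c.\label{opn}
\end{equation}
For every normalized profile $\varphi\in L^2(\R^3)$ and every phase-space function $f$ with integrable Fourier transform,
\begin{equation}
\lim_{\hbar\to0}\E\big\|\big(\mathcal O(f)-f(X_T,v_T)\big)\psi_T\big\|=0.\label{cl}
\end{equation}

Proof.} Suppose first that $X$ is injective. The range of $\Pi(r^{-1/20})$ has an orthonormal basis of $O(r^{-3/10})$ Hermite functions, each satisfying~\eqref{adm}. For each of them, $\|(1-\Pi(R^{4/5}))\varphi_n\|\le R^{-m/20}\le\eps$ on the corresponding event $\cG$. Bounding the operator norm by the sum over the basis and applying Theorem~4, we get
\begin{equation}
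\E\big\|\big(1-\Pi(\eps^{-8\kappa/5})\big)\,U(T,0)\,\Pi(\eps^{-\kappa/20})\big\|\lesssim\eps^{3\kappa/5}.\label{one}
\end{equation}
In general, divide $[0,T]$ into $j_0$ intervals shorter than $1/(1+\sup|B|)$. On each of them the velocity turns by less than one radian, so $X$ is injective there. Moving the initial point changes $G_t$ only by a constant phase. Apply~\eqref{one} on the $j$th interval with $\kappa_j=32^{j-j_0}\kappa$, where $\kappa\le\min(\tau,1/(100\gamma))$. The final projection of each interval is the initial projection of the next. The triangle inequality then gives~\eqref{opn}, without any use of independence.

Since $\Pi(\hbar^{-\tau'})\varphi\to\varphi$, the same argument shows that $G_T\psi_T$ differs by $o(1)$ in mean from its projection $\phi$ by $\Pi(R^{4/5})$, with $R$ belonging to the last interval. This function is regular, and $\|(W_T(\eps u,\eps w)-1)\phi\|\lesssim\eps R$. Lemma~5 gives $\E\|(\cW_T(\eps u,\eps w)-1)\psi_T\|\to0$. This is~\eqref{cl} for $f=e^{i(u\cdot p+w\cdot x)}$, and dominated convergence gives the general case. $\square$

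\medskip
{\large Remark 1.} The bound~\eqref{opn} covers profiles that depend on the positions of the monopoles. Averaging~\eqref{cl} over the initial point shows that, for mixtures of wave packets, the limiting phase-space distribution is transported by the flow~\eqref{lor}. It therefore solves the Liouville equation of a bracket that violates the Jacobi identity.

\section{\large Quantum fluctuations and the Coulomb logarithm}

Given $(u,w)\in\R^6$, let $(u_s,w_s)$ solve
\begin{equation}
\dot u_s=-w_s-B(X_s)\times u_s,\qquad\dot w_s=J_s^{\mathsf T}(v_s\times u_s),\qquad(u_T,w_T)=(u,w).\label{adj}
\end{equation}
This is the adjoint of the linearized Lorentz equations: $u_s\cdot\eta+w_s\cdot\zeta$ is constant along their solutions. Let $u_s^\perp$ be the component of $u_s$ orthogonal to $v_s$, and put
\begin{gather}
\lambda(y)=\int_0^Tu_s\cdot\big(v_s\times K(X_s-y)\big)\,ds,\notag\\
\mathcal R(u,w)=\lim_{\varrho\to0}\Big[\int_{d>\varrho}\nu\lambda^2\,dy-\pi\log\frac1\varrho\int_0^T\nu(X_s)|u_s^\perp|^2ds\Big].\label{ren}
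\end{gather}
We show in the Appendix that the limit exists, with a remainder $O(\varrho\log(1/\varrho))$. Thus $\mathcal R$ is a quadratic form independent of $\hbar$.

\medskip
{\bf Theorem 7.} {\it There is an absolute constant $c>0$ with the following property. If $X$ is injective on $[0,T]$ and $\varphi$ is a normalized Schwartz function, then, uniformly for $(u,w)$ in bounded sets,
\begin{equation}
\E\big\langle\psi_T,\cW_T(u,w)\psi_T\big\rangle=\big\langle\varphi,W_0(u_0,w_0)\varphi\big\rangle\,e^{-\Gamma(u,w)}+O(\hbar^c),\label{main}
\end{equation}
where
\begin{equation}
\Gamma(u,w)=\frac\pi2\int_0^T\nu(X_s)\,|u_s^\perp|^2\log\frac4{\sqrt\hbar\,|u_s^\perp|}\,ds+\frac12\mathcal R(u,w).\label{Gam}
\end{equation}

Proof.} Take $\kappa=1/(100\gamma)$. By Theorem~4 and Lemma~5, the left side of~\eqref{main} is $\E\Phi_n(u,w)+O(r^{9/10})$, where $\Phi_k(u,w)=\E'\langle\varphi_k,W_{t_k}(u,w)\varphi_k\rangle$. We compute $\Phi_n$ on $\cA$.

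For any $\phi$, we have $\langle\phi,W_t(u,w)\phi\rangle=\int\overline{\phi(\zeta-u/2)}\,e^{iw'\cdot\zeta}\phi(\zeta+u/2)\,d\zeta$, where $w'=w-\frac12u\times B(X_t)$. Multiplication of $\phi$ by $e^{if_k\cdot\zeta}M_k$ therefore inserts, after averaging, the factor $\exp\{if_k\cdot u+g_k(\zeta+u/2,\zeta-u/2)\}$. By~\eqref{g} and~\eqref{int},
\[
g_k=\int_{I_k}ds\sum_\pm\mu_\pm(X_s)\int_{|b|\le R_*}(e^{\pm i\Theta}-1)\,db+O(\delta r^2).
\]
Here $\Theta$ is the oriented angle swept by $\zeta_\perp+\sigma u_\perp-b$ for $-\frac12\le\sigma\le\frac12$. Let $|\zeta|\le2R$. Writing $\Theta$ as a line integral, as in~\eqref{vort}, and using~\eqref{gauss}, we find
\begin{equation}
\int_{|b|\le R_*}\Theta\,db=\pi\,u\cdot(v_s\times\zeta).\label{coc}
\end{equation}
The remaining integrand $e^{\pm i\Theta}-1\mp i\Theta$ is $O(R_*^{-2})$ near the boundary of the disc. So we may center the disc at $\zeta_\perp$, with an error $O(R/R_*)$. The imaginary part then vanishes by symmetry. For the real part, identify the plane with $\mathbb C$ so that $u_\perp$ is positive, and put $b-\zeta_\perp=\frac12|u_\perp|\cosh(\xi+i\xi')$. In these coordinates,
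\[
(1-\cos\Theta)\,db=\tfrac12|u_\perp|^2\sin^2\xi'\,d\xi\,d\xi',
\]
and the boundary of the disc is $\xi=\log(4R_*/|u_\perp|)+O(R_*^{-2})$. Altogether,
\[
g_k=-\Gamma_k(u)+iu\cdot(c_k\times\zeta)+O(\delta r^2),
\]
where
\[
\Gamma_k(u)=\frac\pi2\int_{I_k}\nu(X_s)|u_\perp|^2\log\frac{4R_*}{|u_\perp|}\,ds,\qquad c_k=\pi\int_{I_k}\mu(X_s)v_s\,ds.
\]
The region $|\zeta|>2R$ contributes $O(\eps)$ by Lemma~2. Hence
\[
\Phi_{k+1}(u,w)=e^{if_k\cdot u-\Gamma_k(u)}\,\E'\big\langle S_k\varphi_k,W_{t_{k+1}}(u,w+u\times c_k)S_k\varphi_k\big\rangle+O(\delta r^2).
\]

The shift of $w$ is dual to the substitution $\eta\to\eta+c_k\times\zeta$. To first order in $\delta$, this cancels the last term of~\eqref{heis}. Iterating backwards from $(u^n,w^n)=(u,w)$ therefore produces arguments $(u^k,w^k)=(u_{t_k},w_{t_k})+O(\delta)$, and
\[
\Phi_n(u,w)=\Phi_0(u^0,w^0)\exp\Big\{\sum_k\big(if_k\cdot u^{k+1}-\Gamma_k(u^{k+1})\big)\Big\}+O(r^2).
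\]
The function $\Phi_0$ is Lipschitz, and
\[
\sum_k\Gamma_k(u^{k+1})=\frac\pi2\int_0^T\nu(X_s)|u_s^\perp|^2\log\frac{4R_*}{|u_s^\perp|}\,ds+O(\delta L).
\]

It remains to average over the monopoles outside $\cT$. By~\eqref{BS}, $\sum_ku^{k+1}\cdot F_k=\eps\lambda+O(\delta\eps/d)$, and the integral of the remainder against $N$ has variance $O(\delta^2L)$. Since $|\eps\lambda|\lesssim\eps/d$ and $\hbar^{-1}\int_{d>\ell}(\eps/d)^3\nu\lesssim1/R_*$, formula~\eqref{camp} gives
\[
\E\exp\Big\{i\sum_kf_k\cdot u^{k+1}\Big\}=\exp\Big\{-\frac12\int_{d>\ell}\nu\lambda^2\,dy\Big\}+O(r^2).
\]
Insert~\eqref{ren} with $\varrho=\ell$. As $R_*/\ell=1/\eps$, the two exponents add up to $\Gamma+O(r^2)$. This proves~\eqref{main} with $c=9\kappa/20$. $\square$

\medskip
Dividing $(u,w)$ by $\sqrt{\log(1/\hbar)}$ in~\eqref{main}, we obtain
\begin{equation}
\lim_{\hbar\to0}\E\Big\langle\psi_T,\cW_T\Big(\frac{(u,w)}{\sqrt{\log(1/\hbar)}}\Big)\psi_T\Big\rangle=\exp\Big\{-\frac\pi4\int_0^T\nu(X_s)|u_s^\perp|^2ds\Big\}.\label{clt}
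\end{equation}
Thus, in the averaged state, the deviation from the orbit is Gaussian on the scale $\sqrt{\hbar\log(1/\hbar)}$ and does not depend on the profile. Its law is that of the linearized Lorentz equations driven by a white-noise force orthogonal to $v$, with variance $\pi\nu/2$ per component and unit time.

\section{\large Comparison with the nonassociative star product}

The magnetic Weyl product is determined by the multiplier $m_B(x;\hbar u,\hbar u')$, where $m_B(x;z,z')$ is the exponential of $-i/\hbar$ times the flux of $B$ through the triangle with vertices $x$, $x+z$, $x+z+z'$. Its Taylor expansion is the one compared with Kontsevich's graphs in~\cite{Sol}. For $\dv B\ne0$ the same formula defines a nonassociative product~\cite{MSS,BMS}, whose three-cocycle differs from $1$ at the order $\hbar^2$. The multiplier of the gas, $m_{B_\hbar}$, is associative for every configuration.

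\medskip
{\bf Proposition 8.} {\it For fixed linearly independent $u,u'$,
\[
\E\,m_{B_\hbar}(x;\hbar u,\hbar u')=m_B(x;\hbar u,\hbar u')\,e^{-\varrho+i\varrho'},\qquad0\le\varrho\lesssim\hbar^2,\quad|\varrho'|\lesssim\hbar^3.
\]

Proof.} Let $\theta(y)$ be the flux of $K(\cdot-y)$ through the triangle. Then $|\theta|\lesssim(1+|y-x|/\hbar)^{-2}$. By~\eqref{camp}, $\varrho=\hbar^{-1}\int\nu(1-\cos\theta)$ and $\varrho'=\hbar^{-1}\int\mu(\theta-\sin\theta)$. The first bound follows by scaling. The function $\theta$ is odd under reflection in the plane of the triangle, and $\mu$ is Lipschitz, which gives the extra factor $\hbar$ in the second. $\square$

\medskip
So the phase of the mean multiplier reproduces the nonassociative product up to and including the order of its associator. The same happens in the dynamics. With $\zeta^\pm=\zeta\pm u/2$, the phase~\eqref{coc} contributes $\pi\mu\,v\cdot(\zeta^-\times\zeta^+)\,ds$ to $g_k$. This is $1/\hbar$ times the integral of $\dv B$ over the prism swept by the triangle with vertices $X_s$, $X_s+\eps\zeta^-$, $X_s+\eps\zeta^+$. It is Jackiw's cocycle, and it is what turns the Hamiltonian system~\eqref{heis} into the linearized Lorentz equations.

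\medskip
{\large Remark 2.} In the third-order expansion of~\cite{Sol}, the terms of $(g\star f-f\star g)/i\hbar$ beyond the bracket contain $\hbar^2$ and at most three derivatives of $f$. For $g=p^2/2$ and $f$ a function of the rescaled variables, they are formally $O(\sqrt\hbar)$. On this scale the nonassociative equation of motion thus reduces to the linearized Liouville equation, whose solution is the first factor in~\eqref{main}. This is the sense in which we call that factor the nonassociative prediction. The remark is not used in any proof.

\medskip
The size of the damping depends on the statistics of the gas, but it cannot simply be omitted.

\medskip
{\bf Proposition 9.} {\it Let $\mu(X_0)\ne0$. For every sufficiently small $T>0$ there is a Schwartz profile $\varphi$ such that no density operator $\rho$ satisfies $\operatorname{tr}\rho W_T(u,w)=\langle\varphi,W_0(u_0,w_0)\varphi\rangle$ for all $(u,w)$.

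Proof.} For two solutions of~\eqref{adj}, the commutator of $u_s\cdot\eta_s+w_s\cdot\zeta$ and $u'_s\cdot\eta_s+w'_s\cdot\zeta$ is $i\Omega_s$, where
\[
\Omega_s=w_s\cdot u'_s-u_s\cdot w'_s+B(X_s)\cdot(u_s\times u'_s).
\]
On differentiation, all terms not containing $J$ cancel, and the others give
\[
\dot\Omega=\det(Jv,u,u')+\det(v,Ju,u')+\det(v,u,Ju')=2\pi\mu\,v\cdot(u\times u').
\]
Choose orthonormal $u_0,u'_0$ with $u_0\times u_0'=v_0$, and set $w_0=0$ and $w'_0=(B(X_0)\cdot v_0)u_0$. Then $\Omega_0=0$, whereas $\Omega_T\ne0$ for small $T>0$. The two initial observables commute, so there are Gaussian profiles in which both have arbitrarily small variance. In the state $\rho$, the two final observables would have the same variances. Heisenberg's inequality requires their product to be at least $\Omega_T^2/4$. $\square$

\section{\large Summary and conclusions}

A smooth density of magnetic charge can be reached from within Dirac's theory. The charge quantization condition ties the continuum limit to the classical limit, and the associative quantum dynamics then converges to the Lorentz flow of a bracket without the Jacobi identity. The nonassociative star product describes the mean phase imparted by the monopoles, including the three-cocycle. It omits their fluctuations, which are given by~\eqref{Gam} and dominate the spreading of a wave packet. For a Poisson gas, the effective quantum theory of a monopole density is therefore that of an open system.

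Our results concern static monopoles, wave packets and their mixtures, and finite times. Theorem~7 excludes orbits that meet themselves, and we have not optimized the exponent $c$. Formula~\eqref{clt} suggests that the direction of motion diffuses on the time scale $1/(\hbar\log(1/\hbar))$. Proving this, and treating correlated or moving monopoles, remain open problems.

\section*{\large Appendix. Estimates of Biot--Savart integrals}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Let $y=X_s+z$ with $z\perp v_s$ small, let $I\subset[0,T]$ be an interval, and let $u_t$ be a vector function with bounded Lipschitz norm. Then
\begin{equation}
\int_Iu_t\cdot\big(v_t\times K(X_t-y)\big)dt=1_I(s)\,u_s\cdot\frac{z\times v_s}{|z|^2}+O\Big(\log\frac1{|z|}+\frac1{|z|+\dist(s,\partial I)}\Big).\label{wire}
\end{equation}
Indeed, $|X_t-y|\gtrsim|z|+|t-s|$, which settles the case $s\notin I$. If $s\in I$, replace $X_t$ by $X_s+(t-s)v_s$, and replace $u_t,v_t$ by $u_s,v_s$. This changes the integrand by $O(1/(|z|+|t-s|))$. The integral of the new integrand over $\R$ is the main term, and its integral over $\R\setminus I$ is bounded by the last error term.

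\medskip
{\it Proof of Lemma 3.} Outside $\cT$, \eqref{BS} gives $|\theta_k-\zeta\cdot F_k|\lesssim\eps^2R^2/d^2$. By~\eqref{mom}, this region contributes to $\Delta_k$ a variable of variance $\lesssim\eps^2R^4/\ell^2=R^4/R_*^2\pl\delta^6$.

The angle $\vartheta$ is odd under the reflection of $b$ in the line spanned by $\zeta_\perp$. Hence~\eqref{int} gives $\hbar^{-1}\int_{\cC_k}\vartheta\mu\,dy=O(\eps R_*^3)$. By the first bound in~\eqref{mom}, it now suffices to prove that
\begin{equation}
\hbar^{-1}\int_\cT\big|\theta_k-1_{\cC_k}\vartheta\big|\,dy\lesssim\eps^{1/2}R_*^3,\label{near}
\end{equation}
since $\eps^{1/2}R_*^3\le1/R_*\lesssim\delta^3$.

Fix $\sigma$, and write $y=X_s+\eps b$ and $y-\sigma\eps\zeta=X_{s'}+\eps b'$. Then $|s'-s|\lesssim\eps R$. Projection onto the plane orthogonal to $v_{s'}$ gives $b'=b''+O(\eps RR_*)$, where $b''=b-\sigma\zeta_\perp$. By~\eqref{wire},
\[
F_k(y-\sigma\eps\zeta)=1_{I_k}(s')\,\frac{b'\times v_{s'}}{|b'|^2}+\text{error},
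\]
and the error contributes $O(\eps RR_*^2L)$ to~\eqref{near}. The integrand of $1_{\cC_k}\vartheta$ is the scalar product of $\zeta$ with $1_{I_k}(s)\,b''\times v_s/|b''|^2$. The two indicators differ only for $s$ within $O(\eps R)$ of $\partial I_k$, and $|v_{s'}-v_s|\lesssim\eps R$. Each of these differences contributes $O(\eps R^2R_*)$. Finally,
\[
\Big|\frac{b'}{|b'|^2}-\frac{b''}{|b''|^2}\Big|=\frac{|b'-b''|}{|b'||b''|}\lesssim(\eps RR_*)^{1/2}\big(|b'|^{-3/2}+|b''|^{-3/2}\big).
\]
We integrate the first term in the coordinates $(s',b')$ and the second in $(s,b)$. This contributes $O(\eps^{1/2}R^{3/2}R_*)$. Integration over $\sigma$ gives~\eqref{near}. $\square$

\medskip
{\it Existence of the limit~\eqref{ren}.} Consider a shell $\varrho<d\le\varrho'$ with $\varrho'\le2\varrho$ small. Its part with $s\notin[0,T]$ has volume $O(\varrho^3)$, and $|\lambda|\lesssim1/\varrho$ there. On the rest we square~\eqref{wire} with $I=[0,T]$. The mean of $(u_s\cdot(z\times v_s))^2$ over the directions of $z$ is $\frac12|z|^2|u_s^\perp|^2$, and $\nu$ is Lipschitz. Therefore
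\[
\int_{\varrho<d\le\varrho'}\nu\lambda^2\,dy=\pi\log\frac{\varrho'}\varrho\int_0^T\nu(X_s)|u_s^\perp|^2ds+O\Big(\varrho\log\frac1\varrho\Big).
\]
Summation over dyadic shells gives the limit and the stated remainder. $\square$

\begin{thebibliography}{99}
\bibitem{D} P.~A.~M.~Dirac, Proc. R. Soc. A {\bf 133}, 60 (1931).
\bibitem{WY} T.~T.~Wu and C.~N.~Yang, Nucl. Phys. B {\bf 107}, 365 (1976).
\bibitem{J} R.~Jackiw, Phys. Rev. Lett. {\bf 54}, 159 (1985).
\bibitem{Sol} M.~A.~Soloviev, {\it Dirac's magnetic monopole and the Kontsevich star product}, arXiv:1708.05030.
\bibitem{K} M.~Kontsevich, Lett. Math. Phys. {\bf 66}, 157 (2003).
\bibitem{GZ} M.~G\"unaydin and B.~Zumino, {\it Magnetic charge and non-associative algebras}, in Old and New Problems in Fundamental Physics (Scuola Normale Superiore, Pisa, 1986).
\bibitem{HM} J.~M.~Heninger and P.~J.~Morrison, {\it Hamiltonian nature of monopole dynamics}, arXiv:1808.08689.
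\bibitem{MSS} D.~Mylonas, P.~Schupp, and R.~J.~Szabo, JHEP {\bf 09}, 012 (2012); J. Math. Phys. {\bf 55}, 122301 (2014).
\bibitem{BBBS} M.~Bojowald, S.~Brahma, U.~B\"uy\"uk\c{c}am, and T.~Strobl, JHEP {\bf 03}, 093 (2015).
\bibitem{KS} V.~G.~Kupriyanov and R.~J.~Szabo, {\it Symplectic realisation of electric charge in fields of monopole distributions}, arXiv:1803.00405.
\bibitem{BMS} S.~Bunk, L.~M\"uller, and R.~J.~Szabo, Lett. Math. Phys. {\bf 109}, 1827 (2019).
\bibitem{Sz} R.~J.~Szabo, {\it Quantization of magnetic Poisson structures}, arXiv:1903.02845.
\bibitem{MP} M.~M\u antoiu and R.~Purice, J. Math. Phys. {\bf 45}, 1394 (2004).
\bibitem{CY} J.~J.~Chong and Z.~You, {\it A gauge-covariant semiclassical limit from the magnetic Hartree--Fock equation to the magnetic Vlasov--Poisson equation}, arXiv:2609.16511.
\bibitem{H} K.~Hepp, Commun. Math. Phys. {\bf 35}, 265 (1974).
\bibitem{Mil} K.~A.~Milton, Rep. Prog. Phys. {\bf 69}, 1637 (2006).
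\bibitem{Be} A.~B\'ech\'e, R.~Van Boxem, G.~Van Tendeloo, and J.~Verbeeck, {\it Magnetic monopole field exposed by electrons}, arXiv:1305.0570.
\bibitem{Pol} A.~M.~Polyakov, Nucl. Phys. B {\bf 120}, 429 (1977).
\bibitem{Mo} G.~Moli\`ere, Z. Naturforsch. {\bf 3a}, 78 (1948); H.~A.~Bethe, Phys. Rev. {\bf 89}, 1256 (1953).
\bibitem{BNP} G.~Basile, A.~Nota, and M.~Pulvirenti, {\it A diffusion limit for a test particle in a random distribution of scatterers}, arXiv:1307.2157.
\bibitem{Ki} J.~F.~C.~Kingman, {\it Poisson Processes} (Oxford University Press, 1993).
\end{thebibliography}

\end{document}
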